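\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}

\title[A short proof of boundary rigidity]{A short proof of boundary rigidity for negatively curved asymptotically hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lefeuvre's theorem that a negatively curved asymptotically hyperbolic surface is determined by its renormalized marked boundary distance. Otal's average angle and his lemma on convex functions are replaced by one quadratic inequality, symmetric in the two metrics, whose error at infinity vanishes by dominated convergence.
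\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $\overline{M}$ be a smooth compact connected surface, orientable or not, with interior $M$ and nonempty boundary $\partial M$. A \emph{boundary defining function} is a smooth function $\rho\geq 0$ on $\overline M$ that vanishes exactly on $\partial M$, with $d\rho\neq0$ there. A metric $g$ on $M$ is \emph{asymptotically hyperbolic} if $\rho^2g$ extends to a smooth metric on $\overline{M}$ for which $|d\rho|=1$ along $\partial M$. As $\rho$ varies, the metrics $h=\rho^2g|_{T\partial M}$ fill a conformal class, the \emph{conformal infinity} of $g$. Since $\partial M$ is a curve, this class contains every metric on $\partial M$.

Suppose that $g$ has negative curvature. Each homotopy class $[\gamma]$ of paths between two distinct points $x,x'\in\partial M$ then contains exactly one geodesic $\alpha$. Following \cite{ggsu,lef}, the \emph{renormalized marked boundary distance} is
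\[
D(x,x',[\gamma]):=\lim_{\eps\to0}\big(\operatorname{length}(\alpha\cap\{\rho\geq\eps\})+2\ln\eps\big).
\]
Replacing $\rho$ by $e^{\omega}\rho$ adds $\omega(x)+\omega(x')$ to $D$. In particular, $D$ depends on $\rho$ only through $h$. We reprove the main result of \cite{lef}.

\begin{theo}[Lefeuvre]\label{th}
Let $g_1,g_2$ be negatively curved asymptotically hyperbolic metrics on $M$. If $D_1=D_2$ for some representatives $h_1,h_2$ of their conformal infinities, then $g_1=\Phi^*g_2$ for a smooth diffeomorphism $\Phi$ of $\overline{M}$ that fixes $\partial M$ pointwise.
\end{theo}

When $\overline M$ is a disk there is no marking, and the hypothesis concerns the renormalized distance between boundary points.

The compact models for this statement are the theorems of Otal \cite{otal} and Croke \cite{croke} on closed surfaces, and of Guillarmou and Mazzucchelli \cite{gm} on surfaces with convex boundary. Lefeuvre runs Otal's argument on the domains $\{\rho\geq\eps\}$. To control the errors he uses the determination of the full boundary jet of the metric \cite{ggsu}, the scattering map, the escape rate from the trapped set, derivative bounds for the angle of deviation, and a stable version of Otal's lemma. None of these is needed below. The jet determination and Lefeuvre's boundary estimates are also used in the recent work of Humbert and Mu\~noz-Thon \cite{hm} on rigidity within a conformal class.

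A different approach is taken in a preprint of Biswas \cite{bis}. It states that every cross-ratio preserving homeomorphism between the boundaries of simply connected surfaces of pinched negative curvature extends to an isometry. Together with Section \ref{sect:liouv}, this would give an isometry of the interiors. That argument rests on the theory of circumcenter extensions developed in \cite{bis1,bis2,bis3}, in particular on their bi-Lipschitz regularity and on the constancy of an associated distance function. We use none of these results.

\subsection{Outline of the proof}

In Section \ref{sect:geo} we choose a collar in which the two metrics agree up to $\OO(\rho)$, which does not require the hypothesis $D_1=D_2$. In Section \ref{sect:liouv} we check that their Liouville currents coincide. This gives a single measure $\nu$ on pairs of crossing geodesics. For the metric $g_i$, such a pair meets at a point $p_i$ with an angle $\frac\pi2-\sigma_i$. In Section \ref{sect:dev} we deduce from the Gauss--Bonnet formula that, for every cutoff function $\chi$,
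\[
\int\big(\chi(p_1)\sigma_1-\chi(p_2)\sigma_2\big)^2\,d\nu\;\leq\;\frac{\pi^2}{4}\int\big(\chi(p_1)-\chi(p_2)\big)^2\,d\nu .
\]
The right side is \emph{quadratic} in the displacement from $p_1$ to $p_2$. The area element is of size $\rho^{-2}d\rho\,dy$, so an error of order $\rho$ is not integrable, but its square is. This is why no boundary determination is needed. The displacement is estimated in Section \ref{sect:est}. In Section \ref{sect:end} we let $\chi\to1$, obtain $\sigma_1=\sigma_2$, and construct $\Phi$.

The use of the Liouville current, the comparison of angles by Gauss--Bonnet, and the construction of an isometry from concurrent geodesics are Otal's ideas, used in the same way in \cite{gm,lef}. Lemma \ref{lem:agree} is due to Lefeuvre, and Lemma \ref{lem:rays}(1) is a two-dimensional form of \cite[Lemma 2.3]{ggsu}; we prove both. The handling of the cutoff imitates the usual proof of Caccioppoli's inequality. To our knowledge, Lemma \ref{lem:point} and Propositions \ref{prop:cacc} and \ref{prop:finite} are new. We quote only classical facts, which are stated where they are needed.

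\section{Geometric preliminaries}\label{sect:geo}

\subsection{A common collar}

Given an asymptotically hyperbolic metric $g$ and a representative $h$ of its conformal infinity, there is a collar $[0,\eps)_\rho\times\partial M$ in which $g=\rho^{-2}(d\rho^2+h_\rho)$, with $h_\rho$ smooth up to $\rho=0$ and $h_0=h$ \cite{gl,gr}. Apply this to both $g_1$ and $g_2$ with the \emph{same} metric $h$. By uniqueness of collars \cite[Chapter 8]{hi}, the first collar is carried to the second, near $\partial M$, by a diffeomorphism $\psi$ of $\overline M$ isotopic to the identity relative to $\partial M$. Replacing $g_2$ by $\psi^*g_2$ affects neither the hypothesis nor the conclusion of Theorem \ref{th}.

Put $t=-\ln\rho$ and let $y$ be the $h$-arclength on $\partial M$. On a collar $\{t\geq t_0\}$ we now have
\begin{equation}\label{eq:g}
g_i=dt^2+f_i^2\,dy^2,\qquad f_i=e^t a_i(\rho,y),\qquad a_i(0,y)=1,
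\end{equation}
with $a_i$ smooth up to $\rho=0$. Thus $\partial_t\ln f_i=1+\OO(\rho)$, and we take $t_0$ so large that $\partial_t\ln f_i\geq\frac12$. We extend $t$ by the constant $t_0$ outside the collar and set $\rho=e^{-t}$ everywhere. The function $t$ is then $1$-Lipschitz for both metrics. From now on $D_1$ and $D_2$ are both computed with this $\rho$, so that the hypothesis becomes
\begin{equation}\label{eq:hyp}
D_2(x,x',[\gamma])-D_1(x,x',[\gamma])=\omega(x)+\omega(x')
\end{equation}
for some function $\omega$ on $\partial M$.

The curvature of $dt^2+f^2dy^2$ is $-\partial_t^2f/f$. Its nonzero Christoffel symbols are $\Gamma^t_{yy}=-f\partial_tf$, $\Gamma^y_{ty}=\partial_t\ln f$ and $\Gamma^y_{yy}=\partial_y\ln f$. Evaluating in the frame $(\partial_t,\rho\partial_y)$, and using compactness outside the collar, we get on all of $M$
\begin{equation}\label{eq:close}
g_2-g_1=\OO(\rho),\qquad \nabla^{g_2}-\nabla^{g_1}=\OO(\rho),\qquad K_{g_i}=-1+\OO(\rho).
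\end{equation}
The two metrics are complete and bi-Lipschitz equivalent, so either can be used to measure these tensors. Their curvatures lie between two negative constants.

\subsection{Geodesics on the universal cover}

Let $\wt M$ be the universal cover of $M$, with a fixed orientation, and let $\Gamma$ be its deck group. We lift all objects without changing notation. We write $d_i$ for the $g_i$-distance on $\wt M$, and $d$ when the choice of $i$ only affects constants. The following properties of pinched negative curvature are standard \cite[Parts II and III.H]{bh}.
\begin{itemize}
\item For each metric, $\exp_p^{-1}:\wt M\to T_p\wt M$ is a $1$-Lipschitz diffeomorphism.
\item The two metrics have the same circle at infinity $S$. Let $\G$ be the space of unordered pairs of distinct points of $S$. Each $\alpha\in\G$ is the pair of endpoints of a unique $g_i$-geodesic $\alpha_i$. By the Morse lemma, $\alpha_1$ and $\alpha_2$ are at Hausdorff distance at most a constant $R$ independent of $\alpha$.
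\item Two geodesics $\alpha_i,\beta_i$ cross if and only if the pairs $\alpha,\beta$ are linked in $S$. They then cross once, at a point and an angle that depend continuously on $(\alpha,\beta)$.
\end{itemize}

Let $\partial\wt M$ be the boundary of the universal cover of $\overline M$. For $x\in\partial\wt M$, let $c_x(T)$ be the point of the collar with coordinates $t=T$, $y=x$. The curve $c_x$ is a unit speed geodesic ray for both metrics, and we call its endpoint $\hat x\in S$.

We say that a geodesic ray is \emph{escaping} if $\dot t>0$ at one of its points in $\{t>t_0\}$. This is an open condition on the initial vector. It holds as soon as $t$ exceeds its initial value somewhere on the ray.

\begin{lemm}\label{lem:rays}
For either metric, the following hold.
\begin{enumerate}
\item An escaping ray converges to some $x\in\partial\wt M$. For large $T$ it meets $\{t=T\}$ once, at a point whose distance to $c_x(T)$ tends to $0$. In particular, its endpoint in $S$ is $\hat x$.
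\item Every open arc of $S$ contains an open subarc made of points of the form $\hat x$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) In the collar, a unit speed geodesic satisfies $\ddot t=(\partial_t\ln f_i)(1-\dot t^2)\geq\frac12(1-\dot t^2)$. Once $\dot t>0$, the ray therefore stays in the collar and $\dot t\to1$. Hence
\[
|dy/dt|=\frac{\sqrt{1-\dot t^2}}{f_i\,\dot t}=o(e^{-t}).
\]
So $y=x+o(e^{-t})$ for some $x$, and the claim follows from \eqref{eq:g}.

(2) The rays from a point $o$ to the given arc sweep out a sector. Since $\exp_o^{-1}$ is $1$-Lipschitz, this sector contains balls of arbitrarily large radius. Every point of $\wt M$ is within a fixed distance of some $c_x$, so $t$ is unbounded on the sector. One of the rays is thus escaping. So are the nearby rays, and (1) applies to them.
\end{proof}

A class $[\gamma]$ is specified by a pair of lifted endpoints $x,x'\in\partial\wt M$, and we write $D_i(x,x')$ accordingly. By Lemma \ref{lem:rays}(1), if $x$ and $x'$ have distinct projections to $\partial M$, then
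\begin{equation}\label{eq:D}
D_i(x,x')=\lim_{T\to\infty}\big(d_i(c_x(T),c_{x'}(T))-2T\big).
\end{equation}

\section{The Liouville current}\label{sect:liouv}

\subsection{The current in coordinates}

Let $P_p$ be the circle of lines in $T_p\wt M$. The metric $g_i$ gives it an angle measure $du$ of total mass $\pi$. Let $dA_i$ be the area element. By Liouville's theorem, the measure $dA_i\,du$ on the space of tangent lines factors as $d\eta_i\,ds$. Here $s$ is the arclength along geodesics, and $\eta_i$ is a $\Gamma$-invariant Radon measure on $\G$, the \emph{Liouville current}.

If the geodesics crossing a given geodesic are parametrized by the position $s$ and the angle $\theta\in(0,\pi)$ of the crossing, then
\begin{equation}\label{eq:eta}
d\eta_i=\sin\theta\,d\theta\,ds;
\end{equation}
see \cite{sa,otal}. In particular, the geodesics through a given point form a null set, and we have Crofton's formula for the $g_i$-segment $[p,q]$:
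\begin{equation}\label{eq:crofton}
\eta_i\{\beta\in\G:\ \beta_i\text{ meets }[p,q]\}=2\,d_i(p,q).
\end{equation}

\subsection{Equality of the currents}

\begin{lemm}\label{lem:agree}
The measures $\eta_1$ and $\eta_2$ are equal.
\end{lemm}

\begin{proof}
Take $x_1,\dots,x_4\in\partial\wt M$ with distinct projections to $\partial M$, such that $\hat x_1,\dots,\hat x_4$ are distinct and in cyclic order. Let $B\subset\G$ be the box of pairs that separate $\{\hat x_2,\hat x_3\}$ from $\{\hat x_4,\hat x_1\}$.

Fix $i$, and draw the two $g_i$-geodesics $x_1x_3$ and $x_2x_4$. For large $T$, let $q_j$ be the point with $t=T$ on the end that tends to $x_j$. The segments $[q_1,q_3]$ and $[q_2,q_4]$ cross, so no geodesic separates $\{q_1,q_3\}$ from $\{q_2,q_4\}$. Let $B_T$ be the set of geodesics that separate $\{q_2,q_3\}$ from $\{q_4,q_1\}$.

For a geodesic avoiding the $q_j$, count its intersections with $[q_1,q_3]$ and $[q_2,q_4]$, and subtract those with $[q_2,q_3]$ and $[q_4,q_1]$. The result is $2$ on $B_T$ and $0$ elsewhere. By \eqref{eq:crofton},
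\[
\eta_i(B_T)=d_i(q_1,q_3)+d_i(q_2,q_4)-d_i(q_2,q_3)-d_i(q_4,q_1).
\]
As $T\to\infty$, the sets $B_T$ increase to $B$ and $d_i(q_j,c_{x_j}(T))\to0$. Hence \eqref{eq:D} gives
\[
\eta_i(B)=D_i(x_1,x_3)+D_i(x_2,x_4)-D_i(x_2,x_3)-D_i(x_4,x_1),
\]
which is independent of $i$ by \eqref{eq:hyp}.

The fibers of $\partial\wt M\to\partial M$ are countable. By Lemma \ref{lem:rays}(2), every product of two open arcs with disjoint closures is therefore an increasing union of boxes $B$ as above. So $\eta_1$ and $\eta_2$ agree on all such products, and these determine a Radon measure on $\G$.
\end{proof}

\section{The angle of deviation}\label{sect:dev}

\subsection{Pairs of crossing geodesics}

Let $W\subset\G\times\G$ be the set of linked pairs. For $(\alpha,\beta)\in W$, let $p_i$ be the point $\alpha_i\cap\beta_i$, and let $u,v\in P_{p_i}$ be the tangent lines of $\alpha_i,\beta_i$. Let $\theta_i\in(0,\pi)$ be the $g_i$-angle of the positive rotation from $u$ to $v$, and put
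\[
\sigma_i:=\tfrac\pi2-\theta_i .
\]
Exchanging $\alpha$ and $\beta$ changes the sign of both $\sigma_i$. So does a deck transformation that reverses the orientation. All our integrands on $W/\Gamma$ will be even in $(\sigma_1,\sigma_2)$, hence well defined.

For each $i$, the triple $(p_i,u,v)$ gives coordinates on $W$. For fixed $\alpha$ we have $d\eta_i(\beta)=\sin\theta_i\,dv\,ds$ by \eqref{eq:eta}, while $d\eta_i(\alpha)\,ds=dA_i\,du$. By Lemma \ref{lem:agree}, the measure $\eta_i\otimes\eta_i$ does not depend on $i$. It descends to a measure $\nu$ on $W/\Gamma$ which satisfies, for \emph{both} $i=1$ and $i=2$,
\begin{equation}\label{eq:nu}
\int_{W/\Gamma}H\,d\nu=\int_M\Big(\iint_{P_p\times P_p}H\,\sin\theta_i\,du\,dv\Big)dA_i(p).
\end{equation}
On the right, $H$ is evaluated on the pair of $g_i$-geodesics tangent to $u$ and $v$ at a lift of $p$.

\subsection{An inequality at each point}

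All statements in this section and the next remain true when the indices $1$ and $2$ are exchanged. The first one is Otal's observation.

\begin{lemm}\label{lem:gb}
Let $\alpha_1,\beta_1,\gamma_1$ be distinct $g_1$-geodesics through one point, ordered so that $\theta_1(\alpha,\beta)+\theta_1(\beta,\gamma)+\theta_1(\gamma,\alpha)=\pi$. Then
\[
\theta_2(\alpha,\beta)+\theta_2(\beta,\gamma)+\theta_2(\gamma,\alpha)\leq\pi,
\]
with equality if and only if $\alpha_2,\beta_2,\gamma_2$ have a common point.
\end{lemm}

\begin{proof}
The endpoints lie on $S$ in the positive cyclic order $\alpha^+,\beta^+,\gamma^+,\alpha^-,\beta^-,\gamma^-$. If the three $g_2$-geodesics are concurrent, the sum is therefore $\pi$.

Otherwise they bound a triangle. Among the four sectors cut out by $\alpha_2$ and $\beta_2$, the geodesic $\gamma_2$ runs from the one between $\beta^+$ and $\alpha^-$ to the opposite one. The triangle thus lies in one of the two other sectors, both of which have angle $\theta_2(\alpha,\beta)$. The same holds at the other vertices, so our three angles are the interior angles of the triangle. By Gauss--Bonnet their sum is $\pi+\int K_{g_2}\,dA_2<\pi$.
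\end{proof}

\begin{lemm}\label{lem:point}
For every $p\in\wt M$, integrating over the pairs of $g_1$-geodesics through $p$,
\[
\iint_{P_p\times P_p}\sigma_1(\sigma_1-\sigma_2)\,\sin\theta_1\,du\,dv\leq0 .
\]
\end{lemm}

\begin{proof}
The functions $F:=\sigma_1-\sigma_2=\theta_2-\theta_1$ and $m:=\sigma_1\sin\theta_1$ of $(u,v)$ are bounded and antisymmetric. Set
\[
\delta F(u,v,w):=F(u,v)+F(v,w)+F(w,u),
\]
and define $\delta m$ likewise. Both are alternating in $(u,v,w)$.

Order three distinct lines as in Lemma \ref{lem:gb}, and call their successive $g_1$-angles $a,b,c$, so that $a+b+c=\pi$. That lemma says that $\delta F\leq0$. On the other hand, summing over cyclic permutations of $(a,b,c)$,
\[
2\,\delta m=\sum(b+c-a)\sin a=\sum a\,(\sin b+\sin c-\sin a)\geq0,
\]
because $\sin a=\sin(b+c)\leq\sin b+\sin c$. Hence $\delta F\,\delta m\leq0$ for every ordering.

The integral of $m$ in either variable vanishes, since $\int_0^\pi(\frac\pi2-\theta)\sin\theta\,d\theta=0$. Using cyclic symmetry first and this fact next, we find
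\[
0\geq\iiint\delta F\,\delta m\,du\,dv\,dw=3\iiint F(u,v)\,\delta m\,du\,dv\,dw=3\pi\iint F\,m\,du\,dv.\qedhere
\]
\end{proof}

\subsection{The quadratic inequality}

\begin{prop}\label{prop:cacc}
Let $\chi$ be a continuous function with compact support in $M$, and put $\chi_i=\chi(p_i)$. Then
\[
\int_{W/\Gamma}(\chi_1\sigma_1-\chi_2\sigma_2)^2\,d\nu\leq\frac{\pi^2}{4}\int_{W/\Gamma}(\chi_1-\chi_2)^2\,d\nu .
\]
\end{prop}

\begin{proof}
By \eqref{eq:nu}, the sets $\{\chi_i\neq0\}$ have finite measure, so all the integrals converge. Multiply the inequality of Lemma \ref{lem:point} by $\chi(p)^2$ and integrate over $M$. Doing this for each metric and using \eqref{eq:nu}, we get
\[
\int\chi_1^2\,\sigma_1(\sigma_1-\sigma_2)\,d\nu\leq0,\qquad
\int\chi_2^2\,\sigma_2(\sigma_2-\sigma_1)\,d\nu\leq0 .
\]
The sum of the two integrands is
\[
(\chi_1\sigma_1-\chi_2\sigma_2)^2-(\chi_1-\chi_2)^2\,\sigma_1\sigma_2,
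\]
and $|\sigma_1\sigma_2|\leq\pi^2/4$.
\end{proof}

\begin{rema}
On a closed surface one can take $\chi=1$. Equality of the currents then gives $\theta_1=\theta_2$ at once, which is the central step of \cite{otal}.
\end{rema}

\section{Estimating the displacement}\label{sect:est}

The constants in this section depend only on the two metrics.

\begin{lemm}\label{lem:near}
For all $\alpha\in\G$ and $q\in\alpha_2$, we have $d_1(q,\alpha_1)\leq C\rho(q)^{3/4}$.
\end{lemm}

\begin{proof}
Let $r$ be the signed $g_1$-distance to $\alpha_1$. In Fermi coordinates, $g_1=dr^2+J^2dz^2$, where $\partial_r^2J=-K_{g_1}J$, with $J=1$ and $\partial_rJ=0$ at $r=0$.

We work in the strip $\{|r|\leq R\}$, which contains $\alpha_2$. On each segment $\{z=\text{const}\}$ of this strip, $\rho$ varies by a factor at most $e^{2R}$. By \eqref{eq:close} and Gronwall's lemma, $J=\cosh r+\OO(\rho)$ and $\partial_rJ=\sinh r+\OO(\rho)$. Since $J\geq1$, the function $U=\sinh r$ satisfies
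\[
\operatorname{Hess}_{g_1}U=\sinh r\,dr^2+\cosh r\,\frac{\partial_rJ}{J}\,(g_1-dr^2)=U g_1+\OO(\rho).
\]

Parametrize $\alpha_2$ by $g_2$-arclength with $\alpha_2(0)=q$, and let $\phi(s)=U(\alpha_2(s))$. By \eqref{eq:close}, we have $|\dot\alpha_2|^2_{g_1}=1+\OO(\rho)$ and $\nabla^{g_1}_{\dot\alpha_2}\dot\alpha_2=\OO(\rho)$. Hence $\phi''=\phi+E$ with $|E(s)|\leq C\rho(\alpha_2(s))$. Both $\phi$ and $E$ are bounded, and $\phi''=\phi$ has no nonzero bounded solution. Therefore
\[
\phi(0)=-\frac12\int_{-\infty}^{\infty}e^{-|s|}E(s)\,ds .
\]
As $\rho$ is bounded and $\ln\rho$ is $1$-Lipschitz,
\[
|E(s)|\leq C\rho(\alpha_2(s))^{3/4}\leq C\rho(q)^{3/4}e^{3|s|/4}.
\]
We conclude that $|r(q)|\leq|\phi(0)|\leq C\rho(q)^{3/4}$.
\end{proof}

\begin{prop}\label{prop:finite}
On $W$ we have
\begin{equation}\label{eq:disp}
d(p_1,p_2)\sin\theta_1\leq C\rho(p_2)^{3/4},\qquad d(p_1,p_2)\sin\theta_2\leq C\rho(p_1)^{3/4}.
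\end{equation}
Moreover, $\min\big(1,d(p_1,p_2)\big)^2$ is $\nu$-integrable on $W/\Gamma$.
\end{prop}

\begin{proof}
For the metric $g_1$, the map $\exp_{p_1}^{-1}$ is $1$-Lipschitz and sends $\alpha_1,\beta_1$ to two lines making the angle $\theta_1$. By Lemma \ref{lem:near}, the vector $\xi=\exp_{p_1}^{-1}(p_2)$ lies within $C\rho(p_2)^{3/4}$ of each line. The sum of its distances to the two lines is at least $|\xi|\sin\theta_1$, and $|\xi|=d_1(p_1,p_2)$. This proves the first inequality, and the second is symmetric.

On the set where $\rho(p_2)\leq\rho(p_1)$, the first inequality gives
\[
\min\big(1,d(p_1,p_2)\big)^2\leq d(p_1,p_2)^{3/2}\leq C\rho(p_1)^{9/8}(\sin\theta_1)^{-3/2}.
\]
By \eqref{eq:nu} with $i=1$, the integral of the right side is a constant times
\[
\int_M\rho^{9/8}\,dA_1\ \int_0^\pi(\sin\theta)^{-1/2}\,d\theta .
\]
This is finite, because $\rho^{9/8}dA_1\leq Ce^{-t/8}\,dt\,dy$ in the collar. On the set where $\rho(p_1)\leq\rho(p_2)$, exchange the two metrics.
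\end{proof}

\section{End of the proof}\label{sect:end}

\begin{proof}[Proof of Theorem \ref{th}]
\emph{The angles agree.} Apply Proposition \ref{prop:cacc} to $\chi=\min(1,\max(0,n-t))$ and let $n\to\infty$. These cutoffs are $1$-Lipschitz, take values in $[0,1]$, and tend to $1$. So $(\chi_1-\chi_2)^2$ tends to $0$ pointwise and is at most $\min(1,d(p_1,p_2))^2$. By Proposition \ref{prop:finite} and dominated convergence, its integral tends to $0$. Fatou's lemma then gives
\[
\int_{W/\Gamma}(\sigma_1-\sigma_2)^2\,d\nu=0 .
\]
Since the angles are continuous and $\nu$ has full support, $\theta_1=\theta_2$ on $W$.

\emph{The isometry.} Fix $p\in\wt M$, and consider the $g_2$-geodesics $\alpha_2$ for which $\alpha_1$ passes through $p$. Any two of them meet in exactly one point. Any three are concurrent, by the equality case of Lemma \ref{lem:gb}. Hence they all pass through a single point $\Phi(p)$.

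We thus have $\Phi\circ p_1=p_2$ on $W$. In the coordinates $(p_1,u,v)$, this shows that $\Phi$ is continuous and commutes with $\Gamma$. Exchanging the metrics gives its inverse, so $\Phi$ is a homeomorphism that maps each $\alpha_1$ onto $\alpha_2$. It follows that $\beta_1$ meets the $g_1$-segment $[p,q]$ if and only if $\beta_2$ meets the $g_2$-segment $[\Phi(p),\Phi(q)]$. By \eqref{eq:crofton} and Lemma \ref{lem:agree},
\[
d_2(\Phi(p),\Phi(q))=d_1(p,q).
\]
A bijection between Riemannian manifolds that preserves distances is a smooth Riemannian isometry \cite{ms}. So $\Phi$ descends to a diffeomorphism of $M$ with $\Phi^*g_2=g_1$.

\emph{The boundary.} We show that $\Phi$ is the identity on the collar. Applying \eqref{eq:disp} to two orthogonal geodesics through $p$ gives $d(p,\Phi(p))\leq C\rho(p)^{3/4}$. In particular, for every $x\in\partial\wt M$,
\begin{equation}\label{eq:asy}
d\big(c_x(T),\Phi(c_x(T))\big)\to0\qquad\text{as }T\to\infty .
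\end{equation}
The curve $\Phi\circ c_x$ has unit $g_2$-speed and $t$ is $1$-Lipschitz. For $t_0\leq s<T$, this gives
\[
t\big(\Phi(c_x(s))\big)\geq t\big(\Phi(c_x(T))\big)-(T-s),
\]
and by \eqref{eq:asy} the right side tends to $s$ as $T\to\infty$. Thus $t\circ\Phi\geq t$ on the collar. Elsewhere the same inequality is trivial, because $t_0$ is the minimum of $t$. By symmetry $t\circ\Phi^{-1}\geq t$, and so $t\circ\Phi=t$.

Now $t$ increases at unit rate along the unit speed curve $\Phi\circ c_x$. By \eqref{eq:g}, this curve is $c_{x'}$ for some $x'$. Since $g_2$ dominates a smooth metric on $\overline M$, \eqref{eq:asy} forces $x'=x$.

Hence $\Phi$ is the identity near $\partial M$, and it extends to a smooth diffeomorphism of $\overline M$ fixing the boundary. For the original metrics, before the normalization of Section \ref{sect:geo}, the required diffeomorphism is $\psi\circ\Phi$.
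\end{proof}

\end{document}
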